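\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}


\begin{document}
\title[Constant potentials do not minimise the gap on balls]{Constant potentials do not minimise the fundamental gap on balls in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every geodesic ball in $\bbH^n$, $n\geq 2$, carries a convex potential that strictly lowers its fundamental gap. This gives a short proof of a theorem of Clutterbuck, J\"ackel and Nguyen. The potential is placed where the nodal set of a second eigenfunction meets the boundary, and no asymptotic analysis is needed.
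\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\bbH^n$ be a bounded convex domain and $V$ a bounded potential on $\Omega$. Write $\lambda_1(V)<\lambda_2(V)\leq\cdots$ for the Dirichlet eigenvalues of $-\Delta+V$, repeated according to multiplicity. The \emph{fundamental gap} is
\[
	\Gamma(\Omega;V):=\lambda_2(V)-\lambda_1(V),
\]
and $\Gamma(\Omega)$ denotes its value for constant potentials. We prove the following.

\begin{theorem}\label{main}
Let $n\geq 2$ and $D>0$, and let $\Omega\subseteq\bbH^n$ be a geodesic ball of radius $D/2$. Then there is a convex function $V\colon\bbH^n\to[0,\infty)$ with $\Gamma(\Omega;V)<\Gamma(\Omega)$.
\end{theorem}

Such a ball is convex and has diameter $D$. Theorem \ref{main} therefore contains the main result of Clutterbuck--J\"ackel--Nguyen \cite[Theorem 1]{CJN25}, which asserts the same inequality for some convex domain of diameter $D$ and some convex potential on it.

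\subsubsection*{Motivation}
The proof in \cite{CJN25} separates variables on a family of collapsing domains and approximates the rescaled eigenfunctions by Airy functions, with error bounds. The diameter is then adjusted by continuity, and the estimates are adapted to higher dimensions. Our aim is to replace this analysis by a comparison of two normal derivatives at a single point of a fixed domain, in all dimensions at once.

\subsection{Background}
On an interval, constant potentials minimise the gap among convex potentials, by a theorem of Lavine \cite{Lav94}. For convex $\Omega\subseteq\bbR^n$ of diameter $D$ and convex $V$, Andrews--Clutterbuck \cite{AC11} proved that $\Gamma(\Omega;V)\geq 3\pi^2/D^2$.

The further Euclidean inequality $\Gamma(\Omega)\leq\Gamma(\Omega;V)$, which is stated in the introduction of \cite{CJN25}, fails for $n\geq2$. Amato--Bucur--Fragal\`a \cite[Remark 5]{ABF24} gave a counterexample on the square. Nguyen--Stancu \cite{NS26} showed that on every bounded convex domain in $\bbR^n$, $n\geq 2$, the infimum of the gap over convex potentials is $3\pi^2/D^2$, and deduced that constants are not minimisers. Their potentials are large multiples of the distance to a line, which confine the eigenfunctions to a thin cylinder.

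In $\bbH^n$, Bourni--Clutterbuck--Nguyen--Stancu--Wei--Wheeler \cite{BCN22} found convex domains of any given diameter with arbitrarily small gap, and the domains of \cite{CJN25} are modelled on theirs. J\"ackel \cite{Jac26} extended the theorem of \cite{CJN25} to negatively curved Hadamard manifolds, again through thin domains and the Airy equation. None of these results is used below.

\subsection{Strategy}
We keep the first-variation criterion of \cite{CJN25}, which also underlies \cite{Lav94}. If $u_1,u_2$ are normalised first and second eigenfunctions of $-\Delta$, one looks for a convex $P$ with
\begin{equation}\label{eq: criterion}
	\int_\Omega P\,(u_2^2-u_1^2)<0,
\end{equation}
and takes $V=tP$ with $t>0$ small.

Our observation is that the integrand can be made \emph{pointwise} non-positive. On a ball, $u_2$ can be chosen to vanish on a hyperplane through the centre. At a point $p$ where this hyperplane meets the boundary, the normal derivative of $u_2$ is zero and that of $u_1$ is not. Hence $|u_2|<u_1$ near $p$. There is also a convex $P\geq0$ that vanishes on the ball except in an arbitrarily small cap at $p$, and for this $P$ the inequality \eqref{eq: criterion} is immediate.

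The ingredients are classical. The second eigenspace of a hyperbolic ball is described by Benguria--Linde \cite[Lemma 3.1]{BL07}. We reprove the part that we need by using a derivative of an eigenfunction as a test function, a device familiar from Payne's work on nodal lines \cite{Pay73}. Hopf's lemma was used to control $u_2/u_1$ at the boundary by Singer--Wong--Yau--Yau \cite{SWYY85}. By Hadamard's formula, the same two normal derivatives govern the change of the gap when the domain is deformed; see Mukherjee--Saha \cite{MS21} for related perturbation arguments that rule out certain domains as minimisers.

\subsection{Structure of the article}
Section \ref{sec: set up} introduces the potential and justifies the criterion \eqref{eq: criterion}. Section \ref{sec: eigenfunctions} compares the two eigenfunctions and proves Theorem \ref{main}. Section \ref{sec: space forms} records that the proof also applies in $\bbR^n$ and $\bbS^n$.

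\section{Set up}\label{sec: set up}

\subsection{Choice of domain and potential}\label{subsec: potential}
Let $\Omega\subseteq\bbH^n$ be the open ball with centre $o$ and radius $R=D/2$, and put $r=d(\cdot,o)$. By a \emph{mirror} we mean a totally geodesic hyperplane $H$ through $o$. The reflection $\sigma$ in $H$ is an isometry of $\Omega$. A function $u$ is \emph{even} with respect to $H$ if $u\circ\sigma=u$, and \emph{odd} if $u\circ\sigma=-u$.

Since $n\geq2$, every mirror $H$ contains a diameter of $\Omega$. Call its endpoints $p$ and $q$, and for $0<\varepsilon<D$ define
\begin{equation}\label{eq: potential}
	P_\varepsilon(x):=\max\{d(x,q)-d(p,q)+\varepsilon,\,0\}.
\end{equation}
This function is convex, because the distance to a point of $\bbH^n$ is convex. It is even, because $\sigma(q)=q$. It is positive on the non-empty open cap
\[
	C_\varepsilon:=\{x\in\Omega \mid d(x,q)>d(p,q)-\varepsilon\}
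\]
and zero on the rest of $\Omega$. For $x\in\overline\Omega$ we have $d(x,q)\leq d(x,o)+d(o,q)\leq d(p,q)$, with equality throughout only if $x=p$. By compactness, any given neighbourhood of $p$ therefore contains $C_\varepsilon$ once $\varepsilon$ is small.

\subsection{The first variation}
We abbreviate $\lambda_k=\lambda_k(0)$ and write $u_1$ for the positive normalised first eigenfunction of $-\Delta$. Integrals, normalisation and orthogonality refer to $L^2(\Omega)$ with the hyperbolic volume. We use the following textbook facts (see \cite[Lemma 3.4 and Chapter 8]{GT01}).
\begin{itemize}
	\item The eigenvalue $\lambda_1(V)$ is simple and has a positive eigenfunction. In particular, this eigenfunction is even whenever $V$ is.
	\item (Rayleigh's principle) The minimum of $\int(|\nabla u|^2+Vu^2)/\int u^2$ over $H^1_0(\Omega)\setminus\{0\}$ is $\lambda_1(V)$. The minimum over those $u$ that are orthogonal to the first eigenfunction is $\lambda_2(V)$. In both cases the minimisers are eigenfunctions.
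	\item The eigenfunctions of $-\Delta$ are smooth on $\overline\Omega$, and $\partial_r u_1<0$ on $\partial\Omega$ (Hopf's lemma).
\end{itemize}
The next lemma does not require $\lambda_2$ to be simple.

\begin{lem}[First variation]\label{lem: variation}
Fix a mirror. Let $u_2$ be an odd normalised eigenfunction of $-\Delta$ with eigenvalue $\lambda_2$, and let $P\geq0$ be a bounded even function satisfying \eqref{eq: criterion}. Then $\Gamma(\Omega;tP)<\Gamma(\Omega)$ for all sufficiently small $t>0$.
\end{lem}

\begin{proof}
Let $w_t$ be the positive normalised first eigenfunction of $-\Delta+tP$. It is even, hence orthogonal to $u_2$. Rayleigh's principle gives
\[
	\lambda_2(tP)\leq\lambda_2+t\int Pu_2^2,
	\qquad
	\lambda_1(tP)=\int\big(|\nabla w_t|^2+tPw_t^2\big)\geq\lambda_1+t\int Pw_t^2,
\]
and so
\[
	\Gamma(\Omega;tP)\leq\Gamma(\Omega)+t\int P\,(u_2^2-w_t^2).
\]
By \eqref{eq: criterion}, it suffices to show that $w_t\to u_1$ in $L^2$ as $t\to0$. Put $c_t=\int w_tu_1\in(0,1]$. Expanding $w_t$ in eigenfunctions of $-\Delta$ yields
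\[
	\lambda_1+(1-c_t^2)\,\Gamma(\Omega)\leq\int|\nabla w_t|^2\leq\lambda_1(tP)\leq\lambda_1+t\sup_\Omega P.
\]
Hence $\|w_t-u_1\|_{L^2}^2=2-2c_t\to0$.
\end{proof}

\section{Comparison of the eigenfunctions}\label{sec: eigenfunctions}

\subsection{An odd second eigenfunction}

\begin{lem}[Symmetry]\label{lem: odd}
The eigenvalue $\lambda_2$ has an eigenfunction that is odd with respect to some mirror.
\end{lem}

\begin{proof}
Take any eigenfunction $w$ with eigenvalue $\lambda_2$. If $w\circ\sigma\neq w$ for the reflection $\sigma$ in some mirror, then $w-w\circ\sigma$ is the required function.

Otherwise $w=f(r)$ is radial, because these reflections generate the group $O(n)$ of isometries fixing $o$. Since $w$ is orthogonal to $u_1$, the function $f$ attains a positive maximum and a negative minimum, at two distinct points of $[0,R)$. Let $\rho$ be the larger of the two points. Then $f'(\rho)=0$, and $f$ is not constant on $[0,\rho]$.

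Fix a mirror $H$, and let $X$ be a Killing field such that $X(o)$ is a unit normal to $H$. Along each geodesic $\gamma$, the quantity $\langle X,\gamma'\rangle$ is constant. Applying this to the radii gives
\[
	v:=Xw=f'(r)\cos\theta,
\]
where $\theta$ is the angle at $o$ between the radius and $X(o)$. Thus the smooth function $v$ is odd, vanishes on $\{r=\rho\}$, and does not vanish identically on $\{r<\rho\}$. Moreover, $-\Delta v=\lambda_2v$, because Killing fields commute with $\Delta$.

Let $\bar v\in H^1_0(\Omega)$ be equal to $v$ on $\{r<\rho\}$ and to zero elsewhere. Integration by parts gives $\int|\nabla\bar v|^2=\lambda_2\int\bar v^2$. Also $\bar v$ is odd, hence orthogonal to $u_1$. By Rayleigh's principle, $\bar v$ is an eigenfunction with eigenvalue $\lambda_2$. (Unique continuation then shows that the radial case never occurs, but we do not need this.)
\end{proof}

\subsection{Proof of Theorem \ref{main}}

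\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem: odd}, there is a normalised eigenfunction $u_2$ with eigenvalue $\lambda_2$ that is odd with respect to a mirror $H$. Choose $p,q\in H$ as in Section \ref{subsec: potential}.

The radius from $o$ to $p$ lies in $H$, where $u_2$ vanishes, so $\partial_ru_2(p)=0$. By Hopf's lemma,
\[
	\partial_r(u_1\pm u_2)(p)=\partial_ru_1(p)<0.
\]
By continuity, $\partial_r(u_1\pm u_2)<0$ near $p$. Both functions $u_1\pm u_2$ vanish on $\partial\Omega$. Integrating inwards along the radii, we find a neighbourhood $U$ of $p$ such that $u_1\pm u_2>0$ on $U\cap\Omega$. In other words,
\[
	|u_2|<u_1\quad\text{on } U\cap\Omega.
\]
Choose $\varepsilon$ so small that $C_\varepsilon\subseteq U$. Then
\[
	\int_\Omega P_\varepsilon\,(u_2^2-u_1^2)=\int_{C_\varepsilon}P_\varepsilon\,(u_2^2-u_1^2)<0.
\]
By Lemma \ref{lem: variation}, the convex potential $V=tP_\varepsilon$ satisfies $\Gamma(\Omega;V)<\Gamma(\Omega)$ for small $t>0$.
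\end{proof}

\begin{rem}
The potential can be made smooth. In \eqref{eq: potential}, replace $\max\{\cdot,0\}$ by a smooth convex non-decreasing function that vanishes exactly on $(-\infty,0]$. The proof is unchanged.
\end{rem}

\section{Other space forms}\label{sec: space forms}

The argument applies without change to balls in $\bbR^n$, $n\geq2$, in agreement with \cite{NS26}. It also applies to balls of radius $R<\pi/2$ in $\bbS^n$, $n\geq 2$, after one modification. Take $q$ on the diameter through $p$, on the other side of $o$, with $0<d(o,q)<\pi/2-R$. Then $\overline\Omega$ lies in the open hemisphere centred at $q$, so the function \eqref{eq: potential} is convex on $\overline\Omega$. It is still even, and $p$ is still the unique point of $\overline\Omega$ farthest from $q$. Thus constant potentials fail to minimise the gap among convex potentials on these balls as well.

The proof relies on the symmetry of the ball, so it does not recover the theorem of \cite{Jac26} in variable curvature. Nor does it address the higher eigenvalue gaps discussed in \cite[Remark 3.6]{CJN25}.

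\end{document}
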